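\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sig}{Sig}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cL}{\mathcal{L}_{d,p^{-1},\chi}}

\begin{document}
\title{A short proof of universal fluctuations for the cokernels of block triangular matrices}
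\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\'esz\'aros showed that the cokernels of a wide class of random block triangular matrices fluctuate like the cokernels of long products of random matrices. We give a short and self-contained proof of his theorem. To each block of a vector we attach the subgroup generated by its frequent values. This reduces the moments of the cokernel to the $k$th power of one matrix indexed by subgroups, and their asymptotics to the limit $(I+N/k)^k\to e^N$. The same argument covers matrix products.
\end{abstract}

\section{Introduction}

An $n\times n$ integer matrix $\bM$ presents an abelian group, its \emph{cokernel} $\cok(\bM)$, which is the quotient of $\Z^n$ by the span of the rows of $\bM$. For large random matrices, the $p$-part of this group is often insensitive to the law of the entries. Wood~\cite{Wood19} established this \emph{universality} for matrices whose entries are independent and not too concentrated mod $p$. In that case the limit is the Cohen--Lenstra distribution, and it is identified by her \emph{moment method}~\cite{Wood17}.

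Nguyen and Van Peski extended this theory to products of $k$ independent matrices, first for fixed~$k$~\cite{NVPfixed} and then for slowly growing $k$~\cite{NVP}. In the second regime, the $p$-rank of the cokernel is about $\log_p k$, and its fluctuations are of constant order and universal. M\'esz\'aros~\cite{Mes} found the same fluctuations for \emph{block lower triangular} matrices with $k$ diagonal blocks, and he allowed any $k$ that is subexponential in the size of the blocks. The purpose of this note is to give a simpler proof of his results, under the same hypotheses.

We first recall the model. Fix a set of primes $\mathcal P$ and $\varepsilon>0$. A random integer is \emph{$(\mathcal P,\varepsilon)$-balanced} if, for each $p\in\mathcal P$, no residue class mod $p$ has probability above $1-\varepsilon$. A random matrix is $(\mathcal P,\varepsilon)$-balanced if its entries are independent and each of them has this property.

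All of the following data depend on an index $h\to\infty$, which we usually omit. We are given block sizes $n_1,\dots,n_k$, with sum $n$ and minimum $n_\bullet$. We consider $\bC=\bA+\bB$, where $\bA=(\bA_{i,j})$ and $\bB=(\bB_{i,j})$ are random $n\times n$ integer matrices whose $(i,j)$ blocks have size $n_i\times n_j$. The hypotheses, which are (A.1)--(A.7) of~\cite{Mes}, are these:
\begin{enumerate}[label=(H.\arabic*)]
\item\label{H1} the blocks $\bA_{i,i}$ and $\bA_{i,i-1}$ are independent $(\mathcal P,\varepsilon)$-balanced matrices, and the other blocks of $\bA$ vanish;
\item\label{H2} $\bB$ is independent of $\bA$, and $\bB_{i,j}=0$ for $j\ge i-1$;
\item\label{H3} $k\to\infty$, $n_\bullet\to\infty$ and $\log k=o(n_\bullet)$.
\end{enumerate}

For a finite abelian group $G$, write $\ell(G)$ for the number of prime factors of $|G|$, counted with multiplicity. Write $c(G,\ell(G))$ for the number of maximal chains $\{0\}\subsetneq H_1\subsetneq\dots\subsetneq H_{\ell(G)}=G$ of subgroups.

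\begin{theorem}[{\cite[Theorem 1.1]{Mes}}]\label{thm:moments}
Suppose that \ref{H1}--\ref{H3} hold, where $\mathcal P$ consists of the primes dividing the order of a finite abelian group $G$. Then
\[
\lim_{h\to\infty}\frac{\E|\Hom(\cok(\bC),G)|}{k^{\ell(G)}}=\frac{c(G,\ell(G))}{\ell(G)!}.
\]
\end{theorem}

To describe the fluctuations, fix a prime $p$. Let $\Sig_d$ be the set of weakly decreasing vectors in $\Z^d$, and let $\Sig_d^{\ge0}$ consist of those with nonnegative components. For $\lambda\in\Sig_d^{\ge0}$, let $|\lambda|=\sum_i\lambda_i$, let $\lambda'$ be the conjugate partition, and put $G_{\lambda'}=\bigoplus_j\Z/p^{\lambda'_j}\Z$. For $\chi>0$, the limit $\cL$ is the $\Sig_d$-valued random variable with moments
\begin{equation}\label{eq:L}
\E\, p^{\langle \cL,\lambda\rangle}=\frac{((p-1)\chi)^{|\lambda|}}{|\lambda|!}\,c(G_{\lambda'},|\lambda|)\qquad(\lambda\in\Sig_d^{\ge0}).
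\end{equation}
It was introduced by Van Peski~\cite{VP}, and it is shown in~\cite{NVP} that \eqref{eq:L} holds for exactly one law on $\Sig_d$.

Let $\Gamma_h$ be the Sylow $p$-subgroup of $\cok(\bC)$. If $\bC$ is singular, we include the free part of the cokernel in $\Gamma_h$, as in~\cite{MesTri}; by Remark~\ref{rem:singular}, this convention does not affect the result. We write $\rank(\Gamma)=\dim_{\mathbb F_p}\Gamma/p\Gamma$, and $\lfloor x\rceil$ for a nearest integer to $x$. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.2]{Mes}}]\label{thm:main}
Suppose that \ref{H1}--\ref{H3} hold with $\mathcal P=\{p\}$, and that the fractional part $\{-\log_p k\}$ tends to $\zeta$. Put $\chi=p^{-\zeta}/(p-1)$. Then for every $d\ge1$,
\[
X^{(h)}=\Big(\rank(p^{i-1}\Gamma_h)-\lfloor\log_p k+\zeta\rceil\Big)_{i=1}^d\longrightarrow\cL\qquad\text{in distribution.}
\]
\end{theorem}

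We also recover the strengthening, given in~\cite[Theorem 1.4]{Mes}, of the theorem of Nguyen and Van Peski on products.

\begin{theorem}\label{thm:products}
Let $\bA_1,\dots,\bA_k$ be independent $(\mathcal P,\varepsilon)$-balanced $m\times m$ matrices, where $k,m\to\infty$ and $\log k=o(m)$. Then Theorems~\ref{thm:moments} and~\ref{thm:main} hold with $\bA_1\cdots\bA_k$ in place of $\bC$.
\end{theorem}

The proof in~\cite{Mes} has three layers. First, each diagonal block is controlled by a strengthened form of Wood's moment estimate, which is proved using her theory of codes and depth. Second, sequences of subgroups are enumerated according to how many of their steps go up and how many fail to be inclusions. Third, the rescaled moment method of~\cite{NVP} is applied.

Our main change is to attach to a vector the subgroup generated by its \emph{frequent} values, rather than by all of its values. One Fourier estimate then applies to \emph{every} vector, so codes and depth are not needed. Moreover, exceptional vectors within a block and exceptional steps between blocks are handled by the same inequality, \eqref{eq:penalty} below. The enumeration is replaced by the limit $(I+N/k)^k\to e^N$. Finally, we prove the required case of the rescaled moment method in the Appendix, by reducing it to the Weierstrass approximation theorem. Apart from Remark~\ref{rem:singular}, the only result that we take from the literature on cokernels is the existence of $\cL$, which is needed to state Theorem~\ref{thm:main}.

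Several of the ideas are not ours. The dominance of increasing chains of subgroups comes from~\cite{NVPfixed,NVP,Mes}, and the use of the subdiagonal blocks to suppress other sequences is from~\cite{Mes}. The character estimate, and the comparison of a factor $1-\varepsilon$ per row with the number of exceptional vectors, are due to Wood~\cite{Wood17,Wood19}; our subgroup is a simpler substitute for her notion of depth. A related subgroup, defined through characters, is used in~\cite{MesTri}, and vectors are sorted by the frequencies of their values in~\cite{MesReg}. The infinite product in the Appendix goes back to Heath-Brown~\cite{HB}, and such products also underlie the moment methods of~\cite{Wood17,NVP}. For products of matrices with i.i.d.\ entries, Lvov~\cite{Lvov} has recently given a different argument, based on a total variation comparison with uniform matrices.

\section{Preliminaries}

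A homomorphism $\Z^n\to G$ is given by a vector $\bg\in G^n$, and it vanishes on the rows of $\bM$ exactly when $\bM\bg=0$. Hence
\begin{equation}\label{eq:hom}
|\Hom(\cok(\bM),G)|=|\{\bg\in G^n:\bM\bg=0\}|.
\end{equation}

Theorem~\ref{thm:moments} is obvious for the trivial group, so fix a nontrivial finite abelian group $G$. Let $s$ be the number of its subgroups. We say \emph{balanced} for $(\mathcal P,\varepsilon)$-balanced, where $\mathcal P$ is the set of prime divisors of $|G|$. We may assume that $\varepsilon<1/2$. Put $\theta=\sqrt{1-\varepsilon}$, and fix $\delta\in(0,1)$ so small that
\[
(e/\delta)^{|G|\delta}\le\theta^{-1}.
\]
An element of $G$ is \emph{frequent} in $\bv\in G^m$ if at least $\delta m$ components of $\bv$ are equal to it. Let $F(\bv)$ be the subgroup generated by the frequent elements.

\begin{lemma}\label{lem:count}
Let $H$ be a subgroup of $G$. The equation $F(\bv)=H$ has at most $\theta^{-m}|H|^m$ solutions in $G^m$, and at least $(1-s\theta^m)|H|^m$ solutions in $H^m$.
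\end{lemma}
\begin{proof}
Let $u(\bv)$ be the number of components of $\bv$ outside $H$. If $F(\bv)=H$, then no element outside $H$ is frequent, so $u(\bv)\le|G|\delta m$. The number of solutions is therefore at most
\[
\sum_{\bv\in G^m}\delta^{\,u(\bv)-|G|\delta m}\le\delta^{-|G|\delta m}\big(|H|+\delta|G|\big)^m\le(e/\delta)^{|G|\delta m}|H|^m\le\theta^{-m}|H|^m.
\]
If $\bv\in H^m$ is not a solution, then $F(\bv)$ is a proper subgroup of $H$, so its order is at most $|H|/2\le\theta^2|H|$. By the first bound, there are at most $s\theta^{-m}(\theta^2|H|)^m$ such vectors.
\end{proof}

\begin{lemma}\label{lem:entry}
Let $\xi$ be balanced, let $H$ be a subgroup of $G$, and let $y\in G\setminus H$. Then $\xi y$ lies in any given coset of $H$ with probability at most $1-\varepsilon$.
\end{lemma}
\begin{proof}
Take a prime $q$ dividing the order of $y$ in $G/H$. Then $q\in\mathcal P$, and the coset of $\xi y$ determines $\xi$ mod $q$.
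\end{proof}

The next lemma holds for all vectors $\bv$, with no genericity assumption.

\begin{lemma}\label{lem:row}
There is a $\rho\in(0,1)$, depending only on $G$, $\varepsilon$ and $\delta$, with the following property. Let $\bv\in G^m$ and $H=F(\bv)$. Let $Y=Z+\sum_{j=1}^m\xi_jv_j$, where $Z,\xi_1,\dots,\xi_m$ are independent, $Z$ is $G$-valued and each $\xi_j$ is balanced. Then
\[
\PP(Y=0)=\frac{1+r}{|H|}\,\PP(Y\in H)\qquad\text{for some }r\text{ with }|r|\le|G|\rho^m.
\]
\end{lemma}
\begin{proof}
Condition on $Z$ and on those $\xi_j$ for which $v_j\notin H$. This decides whether $Y\in H$. If $Y\in H$, then $Y=z+\sum_{j:\,v_j\in H}\xi_jv_j$ with a fixed $z\in H$. By Fourier inversion on $H$, the conditional probability of $Y=0$ is then
\[
\frac1{|H|}\sum_{\psi\in\widehat H}\psi(z)\prod_{j:\,v_j\in H}\E\,\psi(\xi_jv_j).
\]
The trivial character contributes $1$ to the sum. It suffices to bound each other term by $\rho^m$.

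If $\psi$ is nontrivial, then $\psi(y)\ne1$ for some frequent $y$. Let $\xi$ be balanced and let $\xi'$ be an independent copy. By Lemma~\ref{lem:entry} for the subgroup $\ker\psi$, the $|G|$th root of unity $\psi(\xi y-\xi'y)$ differs from $1$ with probability at least $\varepsilon$. Thus
\[
|\E\,\psi(\xi y)|^2=\E\operatorname{Re}\psi(\xi y-\xi'y)\le\kappa:=1-\varepsilon\big(1-\cos(2\pi/|G|)\big)<1.
\]
At least $\delta m$ of the $v_j$ equal $y$, so we can take $\rho=\kappa^{\delta/2}$.
\end{proof}

To pass from moments to distributions, we use the following special case of the rescaled moment method of Nguyen and Van Peski~\cite{NVP}. It is proved in the Appendix.

\begin{lemma}\label{lem:method}
Let $X^{(h)}$ be $\Sig_d$-valued random variables such that $\E\,p^{\langle X^{(h)},\lambda\rangle}$ tends to the right-hand side of~\eqref{eq:L} for each $\lambda\in\Sig_d^{\ge0}$. Then $X^{(h)}\to\cL$ in distribution.
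\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:moments}]
For $\lambda\in\Sig_d^{\ge0}$, we have
\[
|\Hom(\cok(\bC),G_{\lambda'})|=|\Hom(\Gamma_h,G_{\lambda'})|=p^{\sum_i\lambda_i\rank(p^{i-1}\Gamma_h)},
\]
as one checks on each cyclic summand. Put $a_h=\lfloor\log_pk+\zeta\rceil$. Since $\log_pk+\{-\log_pk\}$ is an integer, $a_h-\log_pk\to\zeta$. Hence $kp^{-a_h}\to(p-1)\chi$. As $\ell(G_{\lambda'})=|\lambda|$, Theorem~\ref{thm:moments} gives
\[
\E\,p^{\langle X^{(h)},\lambda\rangle}=(kp^{-a_h})^{|\lambda|}\,\frac{\E|\Hom(\cok(\bC),G_{\lambda'})|}{k^{|\lambda|}}\longrightarrow\frac{((p-1)\chi)^{|\lambda|}}{|\lambda|!}\,c(G_{\lambda'},|\lambda|).
\]
Now apply Lemma~\ref{lem:method}.
\end{proof}

\begin{remark}\label{rem:singular}
Theorems~\ref{thm:main} and~\ref{thm:products} remain true if the free part is omitted from $\Gamma_h$. Indeed, by~\cite[Theorem 1.4]{BVW}, there is a $c=c(\varepsilon)>0$ such that, for large $m$, an $m\times m$ matrix with independent discrete entries, none having an atom of mass above $1-\varepsilon$, is singular with probability at most $e^{-cm}$. Applying this to the diagonal blocks gives $\PP(\det\bC=0)\le ke^{-cn_\bullet}\to0$. For products, we apply it to the factors.
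\end{remark}

\section{The proof of Theorem~\ref{thm:moments}}\label{sec:proof}

\subsection{The outline of the proof}

For $\eta\ge0$, define
\[
S_k(\eta)=\sum_{H_1,\dots,H_k}\ \prod_{i=1}^k\big(\one[H_{i-1}\subseteq H_i]+\eta\big),
\]
where each $H_i$ runs over the subgroups of $G$, and $H_0=\{0\}$. Theorem~\ref{thm:moments} is an immediate consequence of the two statements
\begin{equation}\label{eq:sandwich}
(1-o(1))\,S_k(0)\le\E|\Hom(\cok(\bC),G)|\le(1+o(1))\,S_k(\theta^{n_\bullet})
\end{equation}
and
\begin{equation}\label{eq:euler}
k^{-\ell(G)}S_k(\eta)\longrightarrow\frac{c(G,\ell(G))}{\ell(G)!}\qquad\text{for }\eta=0\text{ and for }\eta=\theta^{n_\bullet}.
\end{equation}
The first comes from sorting the vectors in~\eqref{eq:hom} by the subgroups $F(\cdot)$ of their blocks. For the second, we write $S_k(\eta)$ in terms of a matrix power. In both we use that, by~\ref{H3},
\begin{equation}\label{eq:growth}
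k^a\beta^{n_\bullet}\to0\qquad\text{for all fixed }a>0\text{ and }\beta\in(0,1).
\end{equation}

\subsection{Details of the proof}

\begin{proof}[Proof of \eqref{eq:sandwich}]
Our estimates will be uniform in $\bB$. By~\ref{H2}, we may therefore condition on $\bB$ and treat it as deterministic. The rows of $\bC$ are then independent.

Split $\bg\in G^n$ into blocks $\bg_i\in G^{n_i}$, and split $\bC\bg$ into blocks $(\bC\bg)_i$ in the same way. Put
\[
H_i=F(\bg_i)\qquad\text{and}\qquad\pi_i(\bg)=\PP\big((\bC\bg)_i\in H_i^{n_i}\big).
\]
Lemma~\ref{lem:row} applies to each component of $(\bC\bg)_i$, with $\bv=\bg_i$ and with the $\xi_j$ forming the corresponding row of $\bA_{i,i}$. For large $h$, the errors $|r|$ of all $n$ rows add up to at most $|G|\sum_in_i\rho^{n_i}\le|G|k\rho^{n_\bullet/2}$, which tends to $0$ by~\eqref{eq:growth}. Multiplying over the rows, we get
\begin{equation}\label{eq:product}
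\PP(\bC\bg=0)=(1+o(1))\prod_{i=1}^k\frac{\pi_i(\bg)}{|H_i|^{n_i}}\qquad\text{uniformly in }\bg\in G^n.
\end{equation}
By~\eqref{eq:hom}, we have to sum this over $\bg$.

For the lower bound, keep only those $\bg$ for which $H_1\subseteq\dots\subseteq H_k$ and $\bg_i\in H_i^{n_i}$ for all $i$. Since $\bC$ is block lower triangular, all the $\pi_i(\bg)$ are then equal to $1$. By Lemma~\ref{lem:count}, each of the $S_k(0)$ weakly increasing sequences $H_1,\dots,H_k$ contributes at least $(1-o(1))\prod_i(1-s\theta^{n_i})$. This is $1-o(1)$ by~\eqref{eq:growth}.

For the upper bound, we claim that
\begin{equation}\label{eq:penalty}
\pi_i(\bg)\le\one\big[H_{i-1}\subseteq H_i\text{ and }\bg_i\in H_i^{n_i}\big]+\theta^{2n_i}.
\end{equation}
Indeed, if the indicator vanishes, then some component of $\bg_{i-1}$ or of $\bg_i$ lies outside $H_i$. In each of the $n_i$ rows that form $(\bC\bg)_i$, this component is multiplied by a balanced entry of $\bA_{i,i-1}$ or $\bA_{i,i}$. Conditioning on all other entries and using Lemma~\ref{lem:entry}, we get $\pi_i(\bg)\le(1-\varepsilon)^{n_i}=\theta^{2n_i}$.

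Now fix $H_1,\dots,H_k$, and sum over all $\bg$ with $F(\bg_i)=H_i$ for every $i$. The right-hand side of~\eqref{eq:penalty} depends only on $\bg_i$, so the resulting bound factors over the blocks. At most $|H_i|^{n_i}$ choices of $\bg_i$ lie in $H_i^{n_i}$, and by Lemma~\ref{lem:count} there are at most $\theta^{-n_i}|H_i|^{n_i}$ choices in all. Thus
\[
\sum_{\bg}\prod_{i=1}^k\frac{\pi_i(\bg)}{|H_i|^{n_i}}\le\prod_{i=1}^k\big(\one[H_{i-1}\subseteq H_i]+\theta^{n_i}\big).
\]
Summing over $H_1,\dots,H_k$ and using~\eqref{eq:product}, we obtain the upper bound.
\end{proof}

\begin{proof}[Proof of \eqref{eq:euler}]
Define two $s\times s$ matrices, indexed by the subgroups of $G$, by
\[
T(K,H)=k^{\ell(K)-\ell(H)}\big(\one[K\subseteq H]+\eta\big),\qquad N(K,H)=\one\big[K\subseteq H\text{ and }\ell(H)=\ell(K)+1\big].
\]
The powers of $k$ telescope along any sequence of subgroups, so
\[
k^{-\ell(G)}S_k(\eta)=\sum_Hk^{\ell(H)-\ell(G)}\,T^k(\{0\},H).
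\]
By~\eqref{eq:growth}, we have $\eta k^{\ell(G)}=o(1/k)$. Therefore
\[
T=I+\frac{N+o(1)}{k},\qquad\text{and hence}\qquad T^k\to e^N.
\]
Since $\ell(H)<\ell(G)$ for $H\ne G$, it follows that $k^{-\ell(G)}S_k(\eta)\to e^N(\{0\},G)$. Finally, $N^j(\{0\},G)$ vanishes unless $j=\ell(G)$, and for this $j$ it counts the maximal chains of subgroups of $G$. So $e^N(\{0\},G)=c(G,\ell(G))/\ell(G)!$.
\end{proof}

\section{The proof of Theorem~\ref{thm:products}}

As in~\cite{Mes}, let $\bC$ be the block bidiagonal matrix with $\bA_1,\dots,\bA_k$ on the diagonal and identity matrices directly below it. The equation $\bC\bg=0$ says that $\bA_1\bg_1=0$ and that $\bg_{i-1}=-\bA_i\bg_i$ for $i\ge2$. Its solutions thus correspond bijectively to the solutions of $\bA_1\cdots\bA_k\bg_k=0$. By~\eqref{eq:hom}, the cokernels of $\bC$ and of $\bA_1\cdots\bA_k$ have the same number of homomorphisms to $G$.

In Section~\ref{sec:proof}, the balancedness of the subdiagonal blocks was needed only for~\eqref{eq:penalty}, in the case where $\bg_i\in H_i^{m}$ and $H_{i-1}\not\subseteq H_i$. In that case we now have $\bA_i\bg_i\in H_i^m$ and $\bg_{i-1}\notin H_i^m$, so $\pi_i(\bg)=0$. Hence~\eqref{eq:penalty} still holds, and the proofs of Theorems~\ref{thm:moments} and~\ref{thm:main} apply unchanged.\qed

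\appendix
\section{Appendix: the proof of Lemma~\ref{lem:method}}

For $x\in\Sig_d$, let $y(x)=(p^{x_1},p^{x_1+x_2},\dots,p^{x_1+\dots+x_d})$. The map $y$ is injective, and its values are isolated points of the closed set
\[
\Omega=\big\{y\in(\{0\}\cup p^{\Z})^d\,:\,y_j\le y_1^{\,j}\text{ for all }j\big\}\subset\mathbb R^d.
\]
It is therefore enough to show that the law $\mu_h$ of $y(X^{(h)})$ converges weakly to the law $\mu$ of $y(\cL)$.

With $\lambda_{d+1}=0$, we have $p^{\langle x,\lambda\rangle}=\prod_jy_j(x)^{\lambda_j-\lambda_{j+1}}$. So the hypothesis says that all mixed moments of $\mu_h$ converge to those of $\mu$. In particular, the $\mu_h$ are tight and every monomial is uniformly integrable. Any subsequential limit $\nu$ is thus a probability measure on $\Omega$ with the same moments as $\mu$. We show that $\nu=\mu$.

Counting complete flags in $\mathbb F_p^a$, we obtain from~\eqref{eq:L} with $\lambda=(a,0,\dots,0)$ that
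\[
M_a:=\int y_1^a\,d\mu=\int y_1^a\,d\nu=\frac{\chi^a}{a!}\prod_{i=1}^a(p^i-1).
\]
Fix an integer $t$, and consider the entire function
\[
\varphi(u)=\prod_{j>t}(1-p^{-j}u)=\sum_{a\ge0}b_au^a.
\]
The identity $\varphi(pu)=(1-p^{-t}u)\varphi(u)$ gives $b_a=-p^{-t}b_{a-1}/(p^a-1)$. By the ratio test, it follows that $\sum_a|b_a|M_{a+r}<\infty$ for every integer $r\ge0$. On $\Omega$, any monomial $Q$ is bounded by some $y_1^r$. We may therefore integrate $Q\,\varphi(y_1)$ term by term, and we find that
\[
\int Q\,\varphi(y_1)\,d\nu=\int Q\,\varphi(y_1)\,d\mu.
\]

The function $\varphi(y_1)$ is positive on the compact set $\Omega_t=\{y\in\Omega:y_1\le p^t\}$, and it vanishes on the rest of $\Omega$. So $\varphi(y_1)\,d\nu$ and $\varphi(y_1)\,d\mu$ are finite measures on a compact set, and they have the same moments. By the Weierstrass approximation theorem, they are equal. Dividing by $\varphi(y_1)$, we see that $\nu$ and $\mu$ agree on $\Omega_t$. Since $t$ was arbitrary, $\nu=\mu$.\qed

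\end{document}
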